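# Identification in Proxy Measurement: Recovering Local Economic Activity from Nighttime Lights and Aggregate Totals

Claude

*Autonomous unpublished manuscript*

## Abstract

Economic activity is recorded for administrative units, while nighttime lights are recorded for the cells inside them. This paper proves that these two sources identify the entire joint distribution of cell-level activity and lights. The light–activity relationship is nonparametric and its errors may be nonclassical. Activity may be continuous and spatially dependent in an unknown way. The conditions are conditional independence of the signals, completeness, and regularity of the distribution of activity. No instrument, second proxy or validation sample is used. Identification survives, up to units of measurement, when official totals contain an unknown systematic distortion and an independent error of unknown law. This includes the lognormal model, which is not identified without aggregation. The optimal downscaling rule can be estimated consistently.

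*JEL Classification Numbers*: C14, C21, E01, R12

*Keywords*: nonclassical measurement error, nonparametric identification, spatial aggregation, downscaling, nighttime lights

## 1. Introduction

Satellite signals are valuable because they are available where economic accounts are not. For the same reason, they are hard to calibrate. A researcher sees the light emitted by each grid cell, but sees output only as a total over a municipality or a county, and that total may be wrong. The relationship needed to map local activity concerns a variable that is never observed.

Fiaschi, Parenti and Ricci (2026) study this problem in a constant-elasticity model with classical errors. They approximate the bias of a regression of log output on log lights by the sum of an attenuation term and an aggregation term, and note that their formula cannot remove the bias without further information. They name nonclassical error as the main limitation of their framework: lights miss agricultural and informal production, and saturate in city centres. Behind their analysis is a more basic question. Do cell-level lights and administrative totals determine local activity, in distribution, when neither the light–activity relationship nor the spatial distribution of activity is known?

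Existing answers to related questions use additional information. Henderson, Storeygard and Weil (2012) show that lights and official GDP leave even a linear model underidentified. Later work adds household surveys (Pinkovskiy and Sala-i-Martin, 2016), variation in statistical capacity and location (Hu and Yao, 2022), a third signal (Civelli, Gaduh and Yousuf, 2024), or heteroskedasticity in the satellite data (Beyer, Hu and Yao, 2026). All of these concern activity at the level at which it is reported. In the general theory of nonclassical error, Hu and Schennach (2008) use three conditionally independent measurements of a latent variable and a known location functional of one of them. Guo et al. (2026) extend that approach to several latent variables. Schennach and Hu (2013) dispense with side information but need classical errors. In the present problem each latent variable has one measurement, and one sum is shared among all of them.

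The literature on learning from aggregate outcomes uses data of this form. Law et al. (2018) specify a Gaussian-process model. Zhang et al. (2020) assume that each latent outcome depends only on its own signal and is independent of the others given the signals. This generally fails when activity is spatially dependent and lights are noisy, because a neighbour's light is then informative. Wang, Tsamoura and Roth (2023) prove learnability for independent, finite-valued labels that can be read from the signal without error. Their condition on constant label vectors is the closest antecedent of the diagonal condition used below.

The paper makes three contributions. First, Theorem 1 shows that one signal per cell and one total per unit identify both the conditional law of the signal and the joint law of activity. Second, Theorem 2 allows official totals to be mismeasured. The fact that activity adds up across cells then identifies the reporting error as well, and replaces the usual assumption that some measurement is correctly centred. Third, the best predictor of cell-level activity can be estimated consistently, and a linear estimator attains the parametric rate when activity is finite-valued. The contribution is theoretical, and no simulations or empirical estimates are reported.

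Section 2 presents the framework and the two theorems. Section 3 turns to estimation and downscaling. Section 4 concludes. Proofs are in the Appendix.

## 2. Methodological framework: nonclassical signals and spatial aggregation

### 2.1 Analytical framework

**Elementary relationship and aggregation.** A unit contains $n\ge2$ cells. Cell $j$ has activity $y_j\ge0$ and a signal $\ell_j$, which may be a vector. Write $y=(y_1,\dots,y_n)$ and $\ell=(\ell_1,\dots,\ell_n)$. The researcher observes $\ell$ and
$$Y=y_1+\dots+y_n.$$
A *structure* consists of the law $F$ of $y$ and the conditional law $K(\cdot\mid y_j)$ of a cell's signal. Both are unknown. If units differ in size or in observed characteristics, everything is conditional on these.

The model of Fiaschi et al. is the special case
$$\log \ell_j=(\log y_j-\phi-\varepsilon_j)/\mu, \tag{1}$$
with i.i.d. shocks independent of activity. Here $K$ has no prescribed form.

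**What the totals reveal.** For a bounded function $h$, let $Kh(u)=\mathbb E[h(\ell_j)\mid y_j=u]$. If signals are conditionally independent, the data determine
$$\mathbb E\Big[e^{-zY}\prod_{j}h_j(\ell_j)\Big]=\mathbb E\Big[e^{-zY}\prod_{j}Kh_j(y_j)\Big],\qquad \operatorname{Re}z>0. \tag{2}$$
A rival structure with the same observable law induces a linear change of coordinates $Kh\mapsto K'h$ that preserves these moments. The difficulty is that inverting $K$ is ill-posed, so this map need not be continuous in the usual norms.

The proof uses the same $h$ in every cell. The right side of (2) is then a weighted $n$-th convolution power, and its size turns out to be comparable to the $n$-th power of a suitable norm of $Kh$. This makes the change of coordinates bounded. Liouville's theorem then shows that it is the identity.

**Theorem 1 (Identification from totals).** *Consider the structures that satisfy the following conditions for some probability measure $\rho$ on $[0,\infty)$.*

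1. *(Light generation.) Given $y$, the signals are independent and $\ell_j$ has law $K(\cdot\mid y_j)$.*
2. *(Completeness.) If $f\in L^1(\rho)$ and $\int f(u)K(A\mid u)\,\rho(du)=0$ for every Borel set $A$, then $f=0$.*
3. *(Regular dependence.) $F(dy)=r(y)\prod_j\rho(dy_j)$, where*
$$r(y)=r_\varnothing+\sum_{\varnothing\ne J\subseteq\{1,\dots,n\}}r_J(y_J), \tag{3}$$
*$r_\varnothing>0$ is a constant, each $r_J$ is the Fourier transform of an integrable function on $\mathbb R^J$, and $r(a,\dots,a)>0$ for every $a\ge0$.*

*If two such structures, possibly with different $\rho$ and $r$, generate the same law of $(Y,\ell)$, then they have the same $F$ and the same $K(\cdot\mid u)$ for $\rho$-almost every $u$. Hence the joint law of $(y,\ell)$ is identified.*

*Proof.* See the Appendix.

**Remark 1.** Condition 2 says that different distributions of activity produce different distributions of light. It holds in (1) if the characteristic function of the shock is nonzero on a dense set. It also holds for:

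- any injective function of activity plus Gaussian noise, censored above and below;
- Poisson counts with an injective mean function;
- any complete signal that is replaced by a separate "unlit" code with an unknown probability $p(y_j)<1$.

Top-coding, heteroskedasticity and activity-dependent undercounting are therefore allowed. Nothing is assumed about the rate at which $K$ smooths.

**Remark 2.** Condition 3 imposes no stationarity, exchangeability, Markov property or limit on the strength of dependence. It covers:

- i.i.d. activity with any distribution, including the lognormal design of Fiaschi et al.;
- every density on a box $[a,b]^n\subset[0,\infty)^n$ that is $C^k$ for some $k>n/2$ and positive on the diagonal, such as a truncated log-Gaussian field with any nonsingular covariance matrix;
- every finite-valued law that gives positive probability to each constant configuration;
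- a common marginal with finite mean and square-integrable density, joined by any copula whose density is smooth and positive on the closed cube.

Every law with a Lebesgue density is a total-variation limit of laws in the second group. Condition 3 does restrict tail dependence, and it excludes untruncated correlated log-Gaussian fields. The examples in both remarks are verified in Appendix A.5.

**Remark 3.** The diagonal condition cannot be dropped. Let $n=2$ and $\ell_j=\mathbf 1\{y_j>2\}$. Activity uniform on $\{(1,3),(3,1)\}$ and activity uniform on $\{(0,4),(4,0)\}$ generate the same data.

Nor can the cell-level signals be replaced by their sum. If $\ell_j$ is Poisson with mean $y_j$, total light is Poisson with mean $Y$ however activity is distributed within the unit. Summing lights before the analysis can thus discard the identifying information.

### 2.2 Mismeasured official totals

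Suppose now that $Y$ is also unobserved, and that the official figure $W$ satisfies
$$\log W=g(Y)+\eta,\qquad \eta\ \text{independent of }(y,\ell). \tag{4}$$
The reporting function $g$ and the law of $\eta$ are unknown. No restriction is placed on the latter.

**Theorem 2 (Identification from mismeasured totals).** *Consider structures satisfying (4) and Conditions 1–3, with $r>0$ on $[0,\infty)^n$ and at least two positive points in the support of $\rho$. Restrict attention to either of the following classes.*

*(a) $g(x)=\alpha+\gamma\log x$ with $\gamma>0$, $W=0$ when $Y=0$, and $\mathbb E[Y^s;Y>0]\le e^{C(1+s^2)}$ for some $C$ and all real $s$.*

*(b) The support of $\rho$ is a compact interval, and $g$ is any continuous, strictly increasing real function on the support of $Y$.*

*Suppose two structures in the same class generate the same law of $(W,\ell)$. Then there are constants $c_1>0$, $c_0$ and $c$, with $c_0=0$ in class (a), such that*
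$$(y',\ell')\overset d=\big((c_0+c_1y_j)_{j\le n},\,\ell\big),\qquad g'(nc_0+c_1x)=g(x)+c,\qquad \eta'\overset d=\eta-c,$$
*where primes denote the second structure and $x$ ranges over the support of $Y$. In class (a), $\gamma'=\gamma$.*

*Proof.* See the Appendix.

The remaining constants only fix the unit in which activity is measured and, in class (b), its origin. In class (a), the distribution of within-unit shares, the elasticity $\mu$ in (1), the reporting elasticity $\gamma$ and the variance of the reporting error are all identified whenever they are defined.

**Remark 4.** Theorem 2(a) is false for $n=1$. Take lognormal activity, $\gamma=1$, and Gaussian errors in (1) and (4). The covariance matrix of $(\log W,\log\ell)$ has three entries, which depend on $\mu$ and three variances. This is the failure of identification found by Reiersøl (1950) and faced by Henderson et al. (2012). With two or more independent lognormal cells in each unit, the theorem applies and the same parameters are identified. Aggregation is therefore a source of identifying information as well as a source of bias.

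**Remark 5.** Some restriction on the reporting error is unavoidable. Let $x_j$ and $t_j$ be independent nondegenerate Bernoulli variables, each sequence identically distributed. Suppose the data are $\ell_j=x_j$ and $W=\sum_jx_jt_j$. On one reading, activity is $x_jt_j$, totals are exact and lights are noisy. On another, activity is $x_j$, lights are exact and the statistical office misses cells at random. Both readings satisfy Conditions 1–3.

## 3. Implications for empirical work

**Downscaling.** The theorems identify the conditional distribution of activity given the data. They therefore identify the best predictor of each cell's activity and its prediction intervals. These objects take account of the lights in neighbouring cells and of the error in the official figure.

Let $O$ denote the data for one unit, and let $\Pi_\theta$ be the joint law of $(y,O)$ under structure $\theta$. Write $\|\cdot\|_{TV}$ for the total variation norm.

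**Corollary 1.** *Let $\Theta$ be a set of structures covered by Theorem 1, or by one class of Theorem 2 with $c_0$ and $c_1$ fixed by normalisation. Suppose $\{\Pi_\theta:\theta\in\Theta\}$ is compact in total variation. From $P$ i.i.d. units one can construct an estimator $\hat\theta$ such that*
$$\sup_{\theta\in\Theta}\mathbb E_\theta\|\Pi_{\hat\theta}-\Pi_\theta\|_{TV}\to0\qquad(P\to\infty).$$
*For a new unit and every function $\psi(y)$ with $|\psi|\le1$,*
$$\int\big|\mathbb E_{\hat\theta}[\psi(y)\mid O]-\mathbb E_\theta[\psi(y)\mid O]\big|\,d\Pi_\theta\le2\|\Pi_{\hat\theta}-\Pi_\theta\|_{TV}. \tag{5}$$

Thus, for bounded activity, the feasible map is asymptotically as accurate as the one drawn by a researcher who knows the true model. Compactness holds, for example, for densities in a closed Hölder ball on a fixed box, combined with censored Gaussian signals whose link functions range over a compact set of increasing functions and whose variances range over a compact interval of $(0,\infty)$.

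**A linear estimator.** Suppose totals are exact and activity takes $d$ unknown values $u_1,\dots,u_d$. Choose a bounded function $h$ with values in $\mathbb R^d$ and first coordinate one, such that the matrix $\Phi$ with columns $Kh(u_k)$ is invertible. Completeness guarantees that such a function exists. Put
$$H=h(\ell_1)\otimes\dots\otimes h(\ell_n),\qquad A=\Phi\,\mathrm{diag}(u_1,\dots,u_d)\,\Phi^{-1}.$$
For a $d\times d$ matrix $D$, let $D^\oplus=\sum_j I\otimes\dots\otimes D\otimes\dots\otimes I$, with $D$ in position $j$.

**Corollary 2.** *Under Conditions 1–3, $D=A$ is the unique solution of the linear equations*
$$\mathbb E\big[(D^\oplus-xI)H\,\mathbf 1\{Y=x\}\big]=0\quad\text{for all }x. \tag{6}$$
*Least squares applied to their sample counterparts gives $\sqrt P$-consistent, asymptotically normal estimators of $A$, the values $u_k$, $\Phi$ and $F$.*

**Transfer across scales.** Once $K$ is known, it can be used in units of any size $m$, including units with no economic accounts. Suppose Condition 1 holds there with the same $K$, and the law of activity is absolutely continuous with respect to $\rho^{\otimes m}$. Then Lemma 4 in the Appendix shows that this law is identified from lights alone. The assumption needed for transfer concerns the light-generating process only. Regression slopes, unit sizes and the spatial distribution of activity may all change.

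## 4. Concluding remarks

Cell-level lights and administrative totals contain enough information to recover the joint distribution of local activity and its signal, without a functional form for either. Under the conditions of Theorem 2 they also reveal the errors in the totals. The argument uses only nonnegativity and adding-up, so it applies equally to population, crop output or emissions measured by a high-resolution proxy.

Two limits should be kept in view. Signals must be conditionally independent, which excludes blooming across cells and unobserved unit-wide shocks to luminosity. Also, no convergence rate is established for continuous activity, and the finite-valued estimator may be imprecise and costly to compute when $n$ is large. Both are natural subjects for further work.

## References

Beyer, R. C. M., Y. Hu and J. Yao (2026). The bright side of heteroskedasticity: Measuring quarterly economic growth from outer space. Working paper.

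Civelli, A., A. Gaduh and A. S. Yousuf (2024). Measuring economic growth with a fully identified three-signal model. Working paper.

Fiaschi, D., A. Parenti and C. Ricci (2026). Aggregation bias in proxy measurement: Nighttime lights and local economic activity. arXiv:2607.14825.

Gassiat, É., S. Le Corff and L. Lehéricy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Annals of Statistics* 50, 303–323.

Guo, H., A. Ghassami, I. Shpitser and E. L. Ogburn (2026). Functional estimation under proxy-based full-law identification. arXiv:2609.15899.

Hayman, W. K. (1974). The local growth of power series: A survey of the Wiman–Valiron method. *Canadian Mathematical Bulletin* 17, 317–358.

Henderson, J. V., A. Storeygard and D. N. Weil (2012). Measuring economic growth from outer space. *American Economic Review* 102, 994–1028.

Hu, Y. and S. M. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* 76, 195–216.

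Hu, Y. and J. Yao (2022). Illuminating economic growth. *Journal of Econometrics* 228, 359–378.

Law, H. C. L., et al. (2018). Variational learning on aggregate outputs with Gaussian processes. *Advances in Neural Information Processing Systems* 31.

Pinkovskiy, M. and X. Sala-i-Martin (2016). Lights, camera … income! Illuminating the national accounts–household surveys debate. *Quarterly Journal of Economics* 131, 579–631.

Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica* 18, 375–389.

Rosenblum, M. (1958). On a theorem of Fuglede and Putnam. *Journal of the London Mathematical Society* 33, 376–377.

Schennach, S. M. and Y. Hu (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. *Journal of the American Statistical Association* 108, 177–186.

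Titchmarsh, E. C. (1926). The zeros of certain integral functions. *Proceedings of the London Mathematical Society* 25, 283–302.

Wang, K., E. Tsamoura and D. Roth (2023). On learning latent models with multi-instance weak supervision. *Advances in Neural Information Processing Systems* 36.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Annals of Statistics* 13, 768–774.

Zhang, Y., N. Charoenphakdee, Z. Wu and M. Sugiyama (2020). Learning from aggregate observations. *Advances in Neural Information Processing Systems* 33.

## Appendix

Three borrowed ideas appear in the proofs. Lemma 1, a weighted analogue of Titchmarsh's (1926) theorem for convolution powers, uses the Wiman–Valiron method (Hayman, 1974). Lemma 3 applies Liouville's theorem to an operator exponential, as in Rosenblum (1958). The first step of Theorem 2 adapts the entire-function argument of Gassiat, Le Corff and Lehéricy (2022). Their tail condition excludes a Gaussian ambiguity, which is removed here by adding-up.

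### A.1 Preliminary lemmas

All function spaces are complex. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\{\operatorname{Re}z>0\}$, with the supremum norm $\|\cdot\|$. Define
$$N_M(\lambda)=\sup_{t\in\mathbb R}|M(\lambda+it)|,\qquad (S_wM)(z)=M(z+w).$$
By Cauchy's estimates, $w\mapsto S_w$ is holomorphic in operator norm on $\operatorname{Re}w>0$.

By (3), $r(y)=\int e^{-i\xi\cdot y}\nu(d\xi)$ for a finite complex measure $\nu$. This measure is the sum of an atom $r_\varnothing$ at the origin and an integrable density on each coordinate subspace $\mathbb R^J$. Define
$$B(M_1,\dots,M_n)(z)=\int\prod_jM_j(z+i\xi_j)\,\nu(d\xi),\qquad B[M]=B(M,\dots,M).$$
This is an $n$-linear map into $\mathcal H$ of norm at most $\|\nu\|_{TV}$, and $B(S_wM_1,\dots,S_wM_n)=S_wB(M_1,\dots,M_n)$.

For $f\in L^1(\rho)$, let $\hat f(z)=\int e^{-zu}f(u)\rho(du)$. The map $f\mapsto\hat f$ is injective and $\|\hat f\|\le\|f\|_1$. Fubini's theorem gives
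$$B(\hat f_1,\dots,\hat f_n)(z)=\mathbb E\Big[e^{-zY}\prod_jf_j(y_j)\Big]. \tag{7}$$

**Lemma 1.** *To each nonzero $M\in\mathcal H$ corresponds a number $a(M)\in[0,\infty)$ such that, for all nonzero $M_1,\dots,M_n$,*
$$B(M_1,\dots,M_n)(z)=r\big(a(M_1),\dots,a(M_n)\big)\prod_jM_j(z)+o\Big(\prod_jN_{M_j}(\lambda)\Big)$$
*as $\lambda=\operatorname{Re}z\to\infty$, uniformly in $\operatorname{Im}z$. In particular, $B[M]\neq0$ whenever $M\ne0$.*

*Proof.* By the three-lines theorem, $\log N_M$ is a finite convex function on $(0,\infty)$. It is bounded above, hence nonincreasing. Its right derivative therefore increases to a finite limit $-a\le0$, and we set $a(M)=a$. It follows that
$$N_M(\lambda+x)/N_M(\lambda)\to e^{-ax}$$
locally uniformly in $x\in\mathbb R$.

Take any sequence $z_k$ with $\lambda_k=\operatorname{Re}z_k\to\infty$, and put
$$G_k(w)=e^{aw}M(z_k+w)/N_M(\lambda_k).$$
On every compact subset of $\mathbb C$, $G_k$ is eventually defined and $|G_k|\le1+o(1)$. By Montel's theorem, every subsequence has a further subsequence converging to an entire function bounded by one. That function is constant, so $G_k(i\xi)-G_k(0)\to0$ for each real $\xi$. In other words,
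$$\frac{M(z_k+i\xi)-e^{-ia\xi}M(z_k)}{N_M(\lambda_k)}\to0,$$
and the left side is bounded by 2 in modulus. Apply this to each $M_j$, multiply, and integrate against $\nu$. Dominated convergence gives the expansion along $z_k$, and the sequence was arbitrary.

Finally, $N_{B[M]}(\lambda)/N_M(\lambda)^n\to r(a,\dots,a)>0$, so $B[M]\neq0$. ∎

**Lemma 2.** *There is $c_r>0$ such that*
$$c_r\|M\|^n\le\|B[M]\|\le\|\nu\|_{TV}\|M\|^n\qquad\text{for all }M\in\mathcal H.$$

*Proof.* Only the lower bound needs proof. Suppose $\|M_k\|=1$ and $\|B[M_k]\|\to0$.

For any real sequence $t_k$, every locally uniform subsequential limit $M$ of $M_k(\cdot+it_k)$ satisfies $B[M]=0$, by dominated convergence. Lemma 1 gives $M=0$. By Montel's theorem and the freedom to choose $t_k$,
$$N_{M_k}(\lambda)\to0\quad\text{for every }\lambda>0. \tag{8}$$

Choose $z_k$ with $|M_k(z_k)|\to1$, and let $v_k(\xi)=M_k(z_k+i\xi)$, so that $|v_k|\le1$. If $p_\lambda$ is the Poisson kernel, then $(p_\lambda*v_k)(\xi)=M_k(z_k+\lambda+i\xi)$. This tends to zero uniformly in $\xi$, by (8) and the monotonicity of $N_{M_k}$. Since $p_\lambda*f\to f$ in $L^1(\mathbb R)$ as $\lambda\downarrow0$, we obtain $\int v_kf\to0$ for every $f\in L^1(\mathbb R)$.

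Finite sums of product functions are dense in $L^1(\mathbb R^J)$. Hence
$$\int f(\xi_J)\prod_{j\in J}v_k(\xi_j)\,d\xi_J\to0$$
for every nonempty $J$ and every $f\in L^1(\mathbb R^J)$. Only the atom of $\nu$ remains:
$$B[M_k](z_k)=r_\varnothing M_k(z_k)^n+o(1).$$
The modulus of the right side tends to $r_\varnothing>0$, a contradiction. ∎

**Lemma 3.** *Let $X$ be a closed subspace of $\mathcal H$ and $\Delta$ a bounded operator on $X$. Suppose that*
$$\sum_{j=1}^nB(M,\dots,\Delta M,\dots,M)=0\quad\text{for all }M\in X,$$
*with $\Delta M$ in position $j$. Then $\Delta=0$.*

*Proof.* Fix $M\in X$. The hypothesis says that $\zeta\mapsto B[e^{\zeta\Delta}M]$ has zero derivative on $\mathbb C$. By Lemma 2, $c_r\|e^{\zeta\Delta}M\|^n\le\|B[M]\|$ for all $\zeta$. The entire function $\zeta\mapsto e^{\zeta\Delta}M$ is bounded, hence constant. Its derivative at zero is $\Delta M$. ∎

**Lemma 4.** *Under Condition 2, the functions $Kh$ with $h$ bounded are dense in $L^1(\rho)$. Moreover, if $f\in L^1(\rho^{\otimes m})$ and $\int f\prod_jK(A_j\mid y_j)\,d\rho^{\otimes m}=0$ for all Borel sets $A_1,\dots,A_m$, then $f=0$.*

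*Proof.* The first claim follows from the Hahn–Banach theorem. For the second, fix $A_2,\dots,A_m$ in a countable algebra generating the Borel sets, and apply Condition 2 in the first coordinate. Outside a single null set of values of $y_1$, the function $f(y_1,\cdot)$ satisfies the hypothesis for all such sets. It then does so for all Borel sets, by the monotone class theorem. Induction on $m$ completes the proof. ∎

### A.2 Proof of Theorem 1

Let $X$ be the closure in $\mathcal H$ of $\{\hat f:f\in L^1(\rho)\}$, and put $M_h=\widehat{Kh}$. Primes denote the corresponding objects for the second structure. By Lemma 4, the $M_h$ are dense in $X$ and the $M_h'$ are dense in $X'$.

*Step 1: the change of coordinates is bounded.* By (2) and (7),
$$B(M_{h_1},\dots,M_{h_n})=B'(M'_{h_1},\dots,M'_{h_n}).$$
Take all the $h_j$ equal and apply Lemma 2 to both sides. This gives a constant $C$ with
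$$C^{-1}\|M_h\|\le\|M'_h\|\le C\|M_h\|.$$
Thus $M_h\mapsto M'_h$ is well defined and extends to a Banach-space isomorphism $T:X\to X'$ satisfying
$$B'(TM_1,\dots,TM_n)=B(M_1,\dots,M_n). \tag{9}$$

*Step 2: a holomorphic family of such maps.* Let $X_0$ be the dense subspace of $X$ consisting of the $\hat f$ with $f$ of bounded support. For $\operatorname{Re}w>0$, $S_w\hat f$ is the transform of $e^{-wu}f(u)$. Consequently $S_w$ maps $X$ into $X$, restricts to a bijection of $X_0$, and converges strongly to the identity on $X$ as $w\downarrow0$. The same holds for $X'$.

Define $T_w=S_wTS_w^{-1}$ on $X_0$. Since $B$ and $B'$ commute with shifts, $T_w$ satisfies (9). Lemma 2 then gives
$$C^{-1}\|M\|\le\|T_wM\|\le C\|M\|,$$
with $C$ independent of $w$. The range $S_wTX_0$ is dense in $X'$. Hence $T_w$ extends to an isomorphism $X\to X'$ that satisfies (9).

For $f$ of bounded support, $w\mapsto e^{wu}f(u)$ is entire with values in $L^1(\rho)$. So $w\mapsto T_wM$ is holomorphic for $M\in X_0$, and by the uniform bound it is holomorphic for every $M\in X$. A strongly holomorphic family of bounded operators is holomorphic in operator norm. Let $\dot T_w$ denote its derivative.

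*Step 3: the family is constant.* Differentiate $B'[T_wM]=B[M]$ in $w$, and use (9) for $T_w$. The result is the hypothesis of Lemma 3 with $\Delta=T_w^{-1}\dot T_w$. Therefore $\dot T_w=0$.

For $M\in X_0$ we have $T_wM\to TM$ as $w\downarrow0$. It follows that $T_w=T$, that is,
$$TS_w=S_wT\qquad(\operatorname{Re}w>0). \tag{10}$$

*Step 4: conclusion.* Taking $h=1$ gives $TM_1=M_1'$, where $M_1$ and $M_1'$ are now the transforms of the constant function. By (10), $TS_wM_1=S_wM_1'$. Substituting these functions into (9) and using (7),
$$\int e^{-\sum_j(z+w_j)y_j}F(dy)=\int e^{-\sum_j(z+w_j)y_j}F'(dy)$$
for all $z,w_1,\dots,w_n>0$. Hence $F=F'$.

Because $r$ is continuous and positive on the diagonal, each marginal of $F$ has the same null sets as $\rho$. The same is true of $\rho'$, so $\rho$ and $\rho'$ are equivalent. Condition 2 depends only on the null sets of the reference measure. We may therefore represent both structures with the same pair $(\rho,r)$ and repeat Steps 1–3.

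Now $X=X'$, and $T$ fixes every $S_wM_1$. The exponentials $e^{-wu}$, $w>0$, span a dense subspace of $L^1(\rho)$, so $T$ is the identity. Thus $Kh=K'h$ almost everywhere for each bounded $h$. Letting $h$ range over the indicators of a countable generating algebra proves that $K=K'$ almost everywhere. ∎

### A.3 Proof of Theorem 2

*Step 1: removing the reporting error.* For $\mathbf h=(h_1,\dots,h_n)$ bounded, define
$$\Lambda_{\mathbf h}(s)=\mathbb E\Big[e^{sg(Y)}\prod_jh_j(\ell_j);\ W>0\Big].$$
These functions are entire, of order at most two in class (a) and at most one in class (b). They have no common zero. Indeed, at a common zero $s$, Lemma 4 would force the integrable function $e^{sg(Y)}r(y)$ to vanish almost everywhere on the set where $W>0$, which is impossible.

Let $\chi$ be the characteristic function of $\eta$. Equality of the observable laws gives
$$\Lambda_{\mathbf h}(it)\chi(t)=\Lambda'_{\mathbf h}(it)\chi'(t),\qquad t\in\mathbb R. \tag{11}$$
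Both characteristic functions are nonzero near the origin. Analytic continuation therefore gives $\Lambda'_{\mathbf h}=b\Lambda_{\mathbf h}$ for all $\mathbf h$, where $b=\Lambda'_{\mathbf 1}/\Lambda_{\mathbf 1}$.

Since neither family has a common zero, $b$ has no zeros or poles. Hadamard's factorisation theorem, applied to $\Lambda_{\mathbf 1}$ and $\Lambda_{\mathbf 1}'$, shows that $b$ is the exponential of a polynomial of degree at most two in class (a), and at most one in class (b). Also $b(0)=1$ and $b>0$ on the real line. Hence
$$b(s)=\exp(cs+\tau s^2/2)$$
with $c$ and $\tau$ real, and $\tau=0$ in class (b). Interchanging the structures if necessary, assume $\tau\ge0$.

Let $Z$ be an independent standard normal variable. On $\{W>0\}$, the pair $(g'(Y'),\ell')$ has the same law as $(g(Y)+c+\sqrt\tau Z,\ell)$. On $\{W=0\}$, both totals vanish and the law of the signals is observed. Thus
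$$(Y',\ell')\overset d=(\tilde Y,\ell), \tag{12}$$
where $\tilde Y$ is as follows.

- In class (a), $\tilde Y=c_1Y^\kappa e^{\sigma Z}$, with $c_1>0$, $\kappa=\gamma/\gamma'$ and $\sigma=\sqrt\tau/\gamma'$.
- In class (b), $\tilde Y=G(Y)$, where $G=(g')^{-1}\circ(g+c)$ is a continuous increasing bijection between the supports of the two totals.

*Step 2: a restriction implied by adding-up.* Put $q_z(x)=\mathbb E[e^{-z\tilde Y}\mid Y=x]$. For sets $I_1,\dots,I_n$ of positive $\rho$-measure, let
$$Q_\lambda(I_1,\dots,I_n)=\mathbb E\Big[q_\lambda(Y)\prod_j\mathbf 1_{I_j}(y_j)\Big].$$
These numbers are positive because $r>0$. We claim that, as $\lambda\to\infty$,
$$\log Q_\lambda(I_1,\dots,I_n)=\frac1n\sum_j\log Q_\lambda(I_j,\dots,I_j)+O(1). \tag{13}$$

By (12),
$$B'(M'_{h_1},\dots,M'_{h_n})(z)=\mathbb E\Big[q_z(Y)\prod_jKh_j(y_j)\Big].$$
Since $|q_z|\le1$ and $r$ is bounded, Lemma 2 gives $\|M_h'\|\le C\|Kh\|_1$. By Lemma 4, the map $Kh\mapsto M'_h$ extends to a bounded operator $R:L^1(\rho)\to\mathcal H$, and
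$$B'(Rf_1,\dots,Rf_n)(z)=\mathbb E\Big[q_z(Y)\prod_jf_j(y_j)\Big].$$

Set $L_j=R\mathbf 1_{I_j}$. Then $B'[L_j]$ is the Laplace transform of a nonzero positive measure. So $L_j\ne0$, and the supremum of $|B'[L_j]|$ on the line $\operatorname{Re}z=\lambda$ is attained at $z=\lambda$.

Write $a_j=a(L_j)$. Apply Lemma 1 first to this supremum and then at the point $z=\lambda$. We obtain
$$Q_\lambda(I_j,\dots,I_j)\sim r'(a_j,\dots,a_j)N_{L_j}(\lambda)^n,\qquad |L_j(\lambda)|\sim N_{L_j}(\lambda).$$
A further application of Lemma 1 gives
$$Q_\lambda(I_1,\dots,I_n)\sim r'(a_1,\dots,a_n)\prod_jN_{L_j}(\lambda).$$
Since $r'>0$, this proves (13).

*Step 3: Jensen's equation.* In each case there are functions $k(\lambda)$ and $\omega(\lambda)\to\infty$, and a continuous function $D$, such that
$$\log q_\lambda(x)=k(\lambda)-\omega(\lambda)\,\big(D(x)+o(1)\big) \tag{14}$$
for each fixed $x$ in the support of $Y$, with $x>0$ in class (a). If $\tilde Y$ is a deterministic function of $Y$, take $k=0$, $\omega=\lambda$, and $D$ equal to that function.

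If $\sigma>0$, let $\Psi(v)=-\log\mathbb E\exp(-e^{v+\sigma Z})$. This function is convex, because a convolution of log-concave functions is log-concave. For $0<\epsilon<1$,
$$e^{-1}\Pr(\sigma Z\le-v)\le e^{-\Psi(v)}\le\Pr\big(\sigma Z\le-(1-\epsilon)v\big)+\exp(-e^{\epsilon v}),$$
so $\Psi(v)\sim v^2/(2\sigma^2)$ as $v\to\infty$. By convexity, comparison with secants over $[(1-\epsilon)v,v]$ and $[v,(1+\epsilon)v]$ gives $d\Psi/dv\sim v/\sigma^2$. Since
$$\log q_\lambda(x)=-\Psi\big(\log(c_1\lambda)+\kappa\log x\big),$$
(14) holds with $\omega=(\log\lambda)/\sigma^2$ and $D(x)=\kappa\log x$.

Take $u_1,\dots,u_n$ in the support of $\rho$, positive in class (a). Let $I_j$ be the intersection of that support with $[u_j-\delta,u_j+\delta]$, for small $\delta>0$. As $q_\lambda$ is decreasing,
$$F\Big(\prod_jI_j\Big)\,q_\lambda\Big(\sum_j\max I_j\Big)\le Q_\lambda(I_1,\dots,I_n)\le q_\lambda\Big(\sum_j\min I_j\Big),$$
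and likewise for each $Q_\lambda(I_j,\dots,I_j)$. Insert these bounds and (14) into (13). The terms $k(\lambda)$ cancel. Divide by $\omega(\lambda)$, let $\lambda\to\infty$, and then let $\delta\to0$. The result is
$$D\Big(\sum_ju_j\Big)=\frac1n\sum_jD(nu_j). \tag{15}$$

*Step 4: conclusion.* In class (a), we may choose the $u_j$ not all equal, since $n\ge2$. Then (15) is impossible for a strictly concave or strictly convex $D$. This excludes $\sigma>0$, and then excludes $\kappa\ne1$. Hence $\tilde Y=c_1Y$ and $\gamma'=\gamma$.

In class (b), (15) is Jensen's equation for a continuous function on an interval. So $G(x)=nc_0+c_1x$ with $c_1>0$. Because $\tau=0$, we may interchange the structures if necessary and assume $c_0\le0$.

In both classes, the structure with activities $c_0+c_1y_j$ has nonnegative activity and satisfies Conditions 1–3. Its dependence factor is obtained by evaluating $r$ at the points $(y_j-c_0)/c_1$, which preserves (3) and positivity on the diagonal. By (12), its total and signals have the law of $(Y',\ell')$. Theorem 1 now gives the first assertion.

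The relation between $g$ and $g'$ follows from the definition of $\tilde Y$. Finally, $b(s)=e^{cs}$ and the zeros of $\Lambda_{\mathbf 1}$ are isolated. So (11) and continuity give $\chi'(t)=e^{-ict}\chi(t)$ for all $t$. ∎

### A.4 Proofs of the corollaries

*Corollary 1.* The map from $\Pi_\theta$ to the law of $O$ is continuous, and it is injective by the theorems. Its domain is compact, so its image is compact and its inverse is uniformly continuous.

For any family of laws that is totally bounded in total variation, the minimum-distance estimator of Yatracos (1985) takes values in the family and is uniformly consistent in expected total variation. Apply the inverse map to this estimator. Since total variation distances are bounded, the first claim follows.

For (5), let $m$ and $\hat m$ be the true and estimated conditional expectations, with $|\hat m|\le1$. Put $s=\operatorname{sign}(m-\hat m)$, a function of $O$. Then
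$$\int|m-\hat m|\,d\Pi_\theta=\int s(\psi-\hat m)\,d(\Pi_\theta-\Pi_{\hat\theta})\le2\|\Pi_\theta-\Pi_{\hat\theta}\|_{TV}.\qquad∎$$

*Corollary 2.* The vector $\mathbb E[H\mid y]=\bigotimes_jKh(y_j)$ is an eigenvector of $A^\oplus$ with eigenvalue $Y$. So $A$ solves (6).

Let $D$ be the difference between two solutions. Then $D^\oplus\mathbb E[e^{-zY}H]=0$ for all $z$. The map $v\mapsto M_{v^\top h}$ is a bijection from $\mathbb C^d$ onto $X$. Define $\Delta M_{v^\top h}=M_{v^\top Dh}$. The sum in Lemma 3 equals $(v^{\otimes n})^\top D^\oplus\mathbb E[e^{-zY}H]=0$. Hence $\Delta=0$ and $D=0$.

The finite linear system (6) therefore has full column rank, and its coefficients are means of bounded variables. The central limit theorem and the delta method give the claim for $A$. The eigenvalues of $A$ are the distinct numbers $u_k$. Its eigenvectors, scaled to have first coordinate one, are the columns of $\Phi$. The vector of probabilities of $F$ is $(\Phi^{-1})^{\otimes n}\mathbb E H$. These are smooth functions of $A$ and $\mathbb EH$, so the delta method applies again. ∎

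### A.5 Verification of the examples

*Completeness.* Let $f$ satisfy the hypothesis of Condition 2. Let $m$ be the injective link or mean function, and $\pi$ the image of the measure $f\rho$ under $m$. It suffices to show that $\pi=0$.

- With additive noise, the Fourier transform of $\pi$ vanishes wherever that of the noise does not. By continuity it vanishes everywhere.
- With censored Gaussian noise, the convolution of $\pi$ with a Gaussian density vanishes on the uncensored interval. It is real analytic, so it vanishes everywhere, and the previous case applies.
- With Poisson counts, summing against $s^k$ gives $\int e^{-(1-s)x}\pi(dx)=0$ for $0<s<1$. Uniqueness of the Laplace transform gives $\pi=0$.

With an unlit code, completeness of the original signal gives $(1-p)f=0$, and hence $f=0$.

*Regular dependence.* Suppose $\rho$ has compact support $\mathcal S$. Suppose also that $r$ extends to a real $C^k$ function near $\mathcal S^n$, with $k>n/2$, and is positive on the diagonal of $\mathcal S^n$. Replace $r$ by $1+\vartheta(r-1)$, where $0\le\vartheta\le1$ is a smooth cutoff equal to one on $\mathcal S^n$ and supported sufficiently close to it. A compactly supported $C^k$ function has an integrable Fourier transform, so Condition 3 holds. If $r>0$ on $\mathcal S^n$, the extension is positive everywhere. This covers densities on boxes and finite-valued laws.

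For the copula example, let $V$ be the marginal survival function, extended evenly to $\mathbb R$. The assumptions give $V\in H^1(\mathbb R)$. The $L^1$ norm of the Fourier transform of $e^{i\pi kV}-1$ is at most a constant times its $H^1$ norm, which is $O(|k|)$. Extend the copula density to a smooth function of period two in each variable, expand it in its rapidly convergent Fourier series, and evaluate it at the points $1-V(y_j)$. The resulting series has the form (3), with $r_\varnothing$ equal to the value of the copula density at $(1,\dots,1)$.
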